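\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tcolorbox,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\epsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sat}{\mathsf{sat}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mfsat}{\textup{\textsc{(M,\,F)-MaxSAT}}}
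\newcommand{\mfcov}{\textup{\textsc{(M,\,F)-MaxCov}}}
\newcommand{\mvc}{\textup{\textsc{Vector Cover}}}

\title{Fair Satisfiability and Coverage under Matroid Constraints:\\ From $kr$ to $k+r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \mfsat{}, the clauses of a CNF formula are divided into $r$ colors, each color has a demand, and the true variables must be independent in a matroid of rank $k$. Inamdar et al.~[ICALP 2024] showed how to meet all demands of a feasible $d$-CNF instance up to a factor $1-\eps$ in randomized time $(d\log k/\eps)^{\Oh(kr)}N^{\Oh(1)}$, where $N$ is the input size. They asked whether randomness can be avoided and whether the dependence on $k$ can be made single-exponential.

We answer both questions and decouple $k$ from $r$. For a cardinality constraint, or any matroid given by a linear representation, we obtain a deterministic scheme with running time $(d/\eps)^{\Oh(k)}(1/\eps)^{\Oh(r)}N^{\Oh(1)}$. Under ETH and Gap-ETH, none of the exponents can be made sublinear. For a matroid given by an independence oracle, we prove unconditionally that this running time is impossible. In that model we give a deterministic scheme with running time $(d/\eps)^{\Oh(k)}(k/\eps)^{\Oh(r\min\{k,\eps^{-2}\})}N^{\Oh(1)}$, whose second factor is optimal, up to the constant in the exponent, for each fixed $\eps$ and also for $\eps<1/k^2$. The main tool is a dynamic program that selects partial solutions with a barrier function, so that its precision need not grow with the number of steps.
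\end{abstract}

\section{Introduction}

Given a CNF formula and an integer $k$, \textsc{CC-MaxSAT} asks for an assignment that makes at most $k$ variables true and satisfies as many clauses as possible. If no literal is negated, we may read variables as sets and clauses as elements, and the problem becomes \textsc{Maximum Coverage}. Both problems have polynomial-time $(1-1/e)$-approximations~\cite{Svi}, and under Gap-ETH this ratio cannot be beaten in FPT time~\cite{Man20}. An FPT approximation scheme (\textsf{FPT-AS}) therefore needs some structure. The basic restriction is a bound $d$ on the length of a clause, which for set systems is the \emph{frequency} of an element.

Inamdar, Jain, Lokshtanov, Sahu, Saurabh and Upasana~\cite{IJL} introduced a generalization that has both fairness and matroid constraints. We state it with weights and identify an assignment with its set of true variables.

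\begin{tcolorbox}[colback=white,colframe=gray!75!black]
\mfsat\\
\textbf{Input.} A CNF formula on a variable set $V$, in which each clause has a color in $[r]$ and a nonnegative rational weight; demands $t_1,\dots,t_r\ge0$; a matroid $\cM$ on $V$ of rank $k$.\\
\textbf{Question.} Is there an independent set $S$ with $\sat_j(S)\ge t_j$ for all $j\in[r]$? Here $\sat_j(S)$ is the total weight of the clauses of color $j$ that $S$ satisfies.
\end{tcolorbox}

The monotone case is called \mfcov. An \emph{$\eps$-solution} is an independent set $S$ with $\sat_j(S)\ge(1-\eps)t_j$ for all $j$, and a \emph{scheme} is an algorithm that finds one on every \textsf{Yes}-instance. Throughout, $\eps\in(0,1/2]$ is rational, $k,r,d\ge1$, and $N$ is the input size.

The main theorem of~\cite{IJL} is a randomized scheme for unweighted $d$-CNF formulas with running time
\begin{equation}\label{eq:old}
(d\log k/\eps)^{\Oh(kr)}\cdot N^{\Oh(1)}.
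\end{equation}
It has two parts: a reduction from satisfiability to coverage, and a branching algorithm for coverage. We improve both, and then examine how much further one can go.

\subsection{From Satisfiability to Coverage}

The reduction of~\cite{IJL} succeeds with probability $(\eps/r)^{\Oh(k)}$. Kundu, Saha, Saurabh and Upasana~\cite{KSSU} recently gave a deterministic one. Its overhead is $(k\log k/\eps)^{\Oh(k)}$ for \textsc{CC-MaxSAT} and $(rk/\eps)^{\Oh(k)}$ in the constrained setting. Our reduction is deterministic and single-exponential in $k$. On $d$-CNF formulas it also removes all overlaps between sets.

\begin{theorem}\label{thm:red}
Let $\kappa=\min\{2^r,r^k\}$. Given an instance of \mfsat{} and $\eps$, one can compute deterministically, in time $(1/\eps)^{\Oh(k)}(\kappa N)^{\Oh(1)}$, a list of instances of \mfcov{} such that:
\begin{enumerate}
\item if the input is a \textsf{Yes}-instance, then so is some listed instance;
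\item an $\eps$-solution of any listed instance is a $2\eps$-solution of the input;
\item each listed matroid is a restriction of $\cM$, and each listed incidence graph is a subgraph of that of the formula.
\end{enumerate}
If each clause has at most $d$ positive literals, then in time $(d/\eps)^{\Oh(k)}(\kappa N)^{\Oh(1)}$ one can compute such a list in which all instances have frequency at most one.
\end{theorem}

\subsection{Cardinality Constraints and Represented Matroids}

The product $kr$ in~\eqref{eq:old} arises because the algorithm guesses, for each of the $k$ chosen sets, its approximate size in each of the $r$ colors. It is present even for a cardinality constraint, and it also appears in the later scheme of~\cite{KSSU}. This raises the following question.

\begin{tcolorbox}[colback=white,colframe=gray!75!black]
Does \mfsat{} on $d$-CNF formulas have a deterministic scheme with running time $(d/\eps)^{\Oh(k+r)}N^{\Oh(1)}$?
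\end{tcolorbox}

The answer depends on how the matroid is given. We call $\cM$ \emph{represented} if the input contains a matrix representing it over $\mathbb{Q}$ or over an explicit finite field. A cardinality constraint is of this kind, by means of a Vandermonde matrix. Our main result is a positive answer in this case.

\begin{theorem}\label{thm:main}
Suppose that each clause has at most $d$ positive literals and that $\cM$ is represented. Then \mfsat{} has a deterministic scheme with running time
\[
(d/\eps)^{\Oh(k)}\cdot(1/\eps)^{\Oh(r)}\cdot N^{\Oh(1)}.
\]
\end{theorem}

Each of the three dependencies is necessary, even for coverage with a cardinality constraint. Two of the lower bounds are known and hold for $r=1$. Under ETH there is no $(1/\eps)^{o(k)}N^{\Oh(1)}$-time scheme for $d=2$~\cite{Man19}. Under randomized Gap-ETH, \textsc{Maximum Coverage} has no $3/4$-approximation in time $T(k)N^{o(k)}$ for any function $T$~\cite{Man20}; since $d\le N$, this excludes time $d^{o(k)}N^{\Oh(1)}$ for $\eps=1/4$. We supply the third.

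\begin{theorem}\label{thm:eth}
Assuming ETH, there is a constant $c>0$ such that, for every fixed $\eps$ and every function $T$, no algorithm finds $\eps$-solutions of \textsf{Yes}-instances in time $T(k)(1/\eps)^{cr}N^{\Oh(1)}$. This holds for unweighted \mfcov{} with frequency one and a cardinality constraint.
\end{theorem}

\subsection{Matroids Given by an Oracle}

The bound~\eqref{eq:old} needs only an independence oracle. We improve it in that model as well.

\begin{theorem}\label{thm:oracle}
Suppose that each clause has at most $d$ positive literals and that $\cM$ is given by an independence oracle. Then \mfsat{} has a deterministic scheme with running time
\[
(d/\eps)^{\Oh(k)}\cdot(k/\eps)^{\Oh(r\min\{k,\,\eps^{-2}\})}\cdot N^{\Oh(1)}.
\]
\end{theorem}

The second factor is never more than $(1/\eps)^{\Oh(kr)}$, and for fixed $\eps$ it is $(2k)^{\Oh(r)}$. So this scheme, too, is single-exponential in $k$ for fixed $d,r,\eps$. It does not reach the bound of Theorem~\ref{thm:main}, and no oracle algorithm does.

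\begin{theorem}\label{thm:query}
Fix $k\ge2$ and $\eps$, and let $q=\lceil1/\eps\rceil-1$ and $Q=\binom{k+q-1}{q}$. For all large $r$ there are unweighted \textsf{Yes}-instances of \mfcov{} with frequency one and size $N\le Q^{13r/k}$ on which every algorithm that finds an $\eps$-solution with probability at least $1/2$ needs $Q^{r-o(r)}$ independence queries in the worst case.
\end{theorem}

Taking $k$ large, we see that no scheme runs in time $T(k,\eps)\,Q^{r/2}N^{\Oh(1)}$ for any function $T$. For fixed $\eps$ we have $Q=\Theta(k^q)$. For $\eps<1/k^2$ we have $Q\ge(q/k)^{k-1}\ge q^{(k-1)/2}$. Hence the second factor in Theorem~\ref{thm:oracle} is $k^{\Theta(r)}$ in the first regime and $(1/\eps)^{\Theta(kr)}$ in the second, and it is necessary in both. We do not determine the dependence on $\eps$ between these regimes.

\subsection{Related Results}

With one color, $(d/\eps)^{\Oh(k)}$-type schemes for frequency-$d$ coverage are due to Skowron and Faliszewski~\cite{SF}, to Manurangsi~\cite{Man19} for $d=2$, and to Sellier~\cite{Sel} under a matroid constraint. For unweighted \textsc{CC-MaxSAT} on $d$-CNF formulas, Manurangsi~\cite{Man25} gave a deterministic $((d+\log k)/\eps)^{\Oh(k)}$ bound. Kar, Saha and Sahu~\cite{KSS} obtained $(dk/\eps)^{\Oh(k)}$ with weights, as part of a dichotomy for Boolean constraint languages. With several colors, Bandyapadhyay, Friggstad and Mousavi~\cite{BFM} treated frequency two. For the larger class of instances with bounded semi-ladder index, Kundu et al.~\cite{KSSU} gave a randomized scheme for \mfsat{} with parameter dependence $(rk/\eps)^{\Oh(\Gamma rk)}$, where $\Gamma$ is within one of that index. Our schemes do not cover that class, although Theorem~\ref{thm:red} applies to all formulas.

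At frequency one the problem has $r$ linear objectives. For a cardinality constraint, the classical rounding approach to such problems (see~\cite{PY}) uses $(k/\eps)^{\Oh(r)}$ table entries. For general matroids and constant $r$, LP-based schemes are known~\cite{GZ,CVZ}, with an exponent of $N$ that depends on $r$ and $\eps$.

\section{Overview of Our Results and Techniques}

\subsection{Making the Objectives Linear}
As in~\cite{IJL}, we restrict attention to a sparse set $R$ of variables that contains a solution $O$. This is a form of random separation~\cite{CCC}. Clauses with a negated variable outside $R$ are then satisfied for free. We add one step: each other clause is credited only to its first positive variable in $R$. This gives linear lower bounds on the objectives, and they are almost exact at $O$ when $R$ is sparse enough.

A union bound over the colors would cost $r^{\Oh(k)}$. To get $2^{\Oh(r)}$, we use two hash functions whose range does not depend on $r$. They leave at most $r$ offending variables, which a universal set removes.

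\subsection{A Dynamic Program with a Barrier}
A dynamic program that rounds partial sums loses a little at each of its $k$ steps, so it needs precision $\eps/k$. Ours does not round the partial sums. For each point $z$ of a fixed set of $(1/\eps)^{\Oh(r)}$ \emph{anchors}, it keeps the partial solutions that minimize a barrier function relative to $z$.

In the analysis, an anchor follows the partial sums of $O$. We add to the barrier a Lipschitz penalty that vanishes on a coarse grid. Moving the anchor costs only the distance moved, so the total cost is $\Oh(r)$ whatever $k$ is. The penalty forces each coordinate of the best anchor onto a grid, and this grid is fine only when the coordinate is close to its barrier. Few coordinates can be close at once, so the best anchor has a short description. Reciprocal barriers are a familiar tool~\cite{BSS}; the role of the penalty is to bound the size of the table.

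\subsection{Handling Oracle Matroids}
Without a representation we cannot prune families of partial solutions. We instead build one solution greedily and guess how the anchor moves. The anchor aims only at a $1-\eps$ fraction of the demands. As in multiplicative-weights analyses (see~\cite{You}), this slack makes the potential drift downward. The drift pays for the moves of the anchor, so there are only $\Oh(r/\eps^2)$ of them to guess. The lower bound hides one basis in a paving matroid, following Jensen and Korte~\cite{JK} and Doron-Arad, Kulik and Shachnai~\cite{DKS}.

\section{Preliminaries}

We write $n=|V|$, and $A+e$, $A-e$ for $A\cup\{e\}$, $A\setminus\{e\}$. Vectors are compared coordinatewise, and $\one$ is the all-ones vector. For a function $w$ on $V$, let $w(S)=\sum_{e\in S}w(e)$. The contraction of $A$ in $\cM$ is $\cM/A$.

\paragraph{Derandomization.}
If $m$ is a power of two, polynomials of degree at most three over a field of characteristic two give an explicit $4$-wise independent family of $\Oh(\max\{n,m\}^4)$ functions $V\to[m]$. We also use the following.

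\begin{proposition}[Naor, Schulman and Srinivasan~\cite{NSS}]\label{prop:univ}
For $s\le n$ one can construct, in time $2^{\Oh(s)}n^{\Oh(1)}$, a family $\cU$ of subsets of $V$ such that $\{U\cap X:U\in\cU\}=2^X$ for every $X\subseteq V$ of size at most $s$.
\end{proposition}

\paragraph{Representative families.}
Let $\cM$ have rank $k$, and let $\cG$ be a family of independent sets of size $i$, each with a cost. A subfamily $\cG'$ is \emph{min-representative} if the following holds for every set $Y$ of size $k-i$: whenever $A\in\cG$ and $A\cup Y$ is a basis, some $A'\in\cG'$ costs no more than $A$ and makes $A'\cup Y$ a basis.

\begin{proposition}[Fomin, Lokshtanov, Panolan and Saurabh~\cite{FLPS}]\label{prop:rep}
If $\cM$ is represented, a min-representative subfamily of size at most $\binom ki$ can be computed deterministically in time $(2^k|\cG|N)^{\Oh(1)}$.
\end{proposition}

Only the order of the costs matters here, so they may be arbitrary rationals that we can compare efficiently.

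\paragraph{Reformulation at frequency one.}
Consider \mfcov{} at frequency at most one. After dropping the colors with demand zero and scaling the others, it becomes the following problem, which we call \mvc. We are given a matroid $\cM$ on $V$ of rank $k$ and vectors $w(e)\in\mathbb{Q}_{\ge0}^r$ for $e\in V$. We seek an independent set $S$ with $w(S)\ge\one$. An $\eps$-solution satisfies $w(S)\ge(1-\eps)\one$. The cases $k=0$ and $r=0$ are trivial.

\begin{observation}\label{obs:a}
A \textsf{Yes}-instance of \mvc{} has a basis $O$ and vectors $a(o)$, for $o\in O$, with $0\le a(o)\le w(o)$ and $a(O)=\one$.
\end{observation}
\begin{proof}
Extend a solution to a basis $O$ and put $a_j(o)=w_j(o)/w_j(O)$.
\end{proof}

\paragraph{The barrier.}
Both algorithms use the functions
\[
f(v)=\begin{cases}\eps/(\eps+v)&\text{if }v>-\eps,\\ \infty&\text{otherwise,}\end{cases}
\qquad\qquad F(v_1,\dots,v_r)=\sum_{j=1}^rf(v_j).
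\]
The function $f$ is positive and nonincreasing, $f(0)=1$, and $f''(v)=2\eps/(\eps+v)^3$ for $v>-\eps$.

\section{Reduction from \mfsat{} to \mfcov}

We first construct the family from which the set $R$ is taken. It depends on neither the solution nor the formula.

\begin{lemma}\label{lem:sep}
Let $\eta\in(0,1/2]$ and $\kappa=\min\{2^r,r^k\}$. In time $(1/\eta)^{\Oh(k)}(\kappa n)^{\Oh(1)}$ one can construct a family $\cR$ of subsets of $V$ with the following property. For every $O\subseteq V$ with $|O|\le k$ and all functions $\ell_1,\dots,\ell_r:V\setminus O\to\RR_{\ge0}$, some $R\in\cR$ satisfies
\[
O\subseteq R\qquad\text{and}\qquad \ell_j(R\setminus O)\le\eta\,\ell_j(V\setminus O)\quad\text{for all }j\in[r].
\]
\end{lemma}
\begin{proof}
We first construct a family $\cU$ such that, for all disjoint $O,Z$ with $|O|\le k$ and $|Z|\le r$, some $U\in\cU$ contains $O$ and avoids $Z$. Proposition~\ref{prop:univ} does this in time $2^{\Oh(k+r)}n^{\Oh(1)}$. Alternatively, take a $4$-wise independent family of hash functions with between $2kr$ and $4kr$ values, and list all preimages of at most $k$ values. The expected number of collisions between $O$ and $Z$ is at most $1/2$, so some function has none. This takes time $(2r)^{\Oh(k)}n^{\Oh(1)}$. We use the first construction if $2^r\le r^k$ and the second otherwise.

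Let $m$ be the least power of two with $m\ge32k/\eta^2$, and let $\cH$ be a $4$-wise independent family of functions $V\to[m]$. The family $\cR$ consists of all sets
\[
h_1^{-1}(B_1)\cap h_2^{-1}(B_2)\cap U,
\]
where $h_1,h_2\in\cH$, $U\in\cU$, and $B_1,B_2\subseteq[m]$ have size at most $k$. There are at most $(em/k)^k=(1/\eta)^{\Oh(k)}$ choices for each $B_i$, which gives the running time.

Fix $O$ and the functions $\ell_j$. Order $V\setminus O$ by nonincreasing $\ell_j$. For $p\ge0$, let $A_{j,p}$ consist of the first $2^p$ variables in this order, or of all of them if there are fewer. For a random $h\in\cH$, let $Y$ count the pairs $(x,o)\in A_{j,p}\times O$ with $h(x)=h(o)$. The indicators of these pairs are pairwise independent, because $h$ is $4$-wise independent and $A_{j,p}\cap O=\emptyset$. Hence $\operatorname{Var}Y\le\EE Y\le\eta^22^p/32\le\eta2^{p-2}$. By Chebyshev's inequality,
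\[
\Pr[Y>\eta2^{p-1}]\le\frac{\eta^22^p/32}{(\eta2^{p-2})^2}=2^{-p-1}.
\]

Draw $h_1,h_2$ independently and let $R_0=h_1^{-1}(h_1(O))\cap h_2^{-1}(h_2(O))$. Call $(j,p)$ \emph{bad} if $|A_{j,p}\cap R_0|>\eta2^{p-1}$. This requires the above event for both functions, so it has probability at most $4^{-p-1}$. Let $Z$ be the union of the sets $A_{j,p}$ over all bad pairs. Then
\[
\EE|Z|\le r\sum_{p\ge0}2^p4^{-p-1}=r/2.
\]
Fix $h_1,h_2$ with $|Z|\le r$, choose $U\in\cU$ containing $O$ and avoiding $Z$, and put $R=R_0\cap U$. Then $R\in\cR$, $O\subseteq R$, and $|A_{j,p}\cap R|\le\eta2^{p-1}$ for \emph{all} $j$ and $p$.

Fix $j$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the values of $\ell_j$ in order, followed by zeros, and let $n_i$ be the number of elements of $R$ among the first $i$ variables. Choosing $p$ with $i\le2^p<2i$ shows that $n_i\le\eta i$. Summation by parts gives
\[
\ell_j(R\setminus O)=\sum_i(\lambda_i-\lambda_{i+1})n_i\le\eta\sum_i(\lambda_i-\lambda_{i+1})i=\eta\,\ell_j(V\setminus O).\qedhere
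\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Fix an order on $V$. For $R\subseteq V$, call a clause \emph{safe} if it contains a literal $\neg x$ with $x\notin R$. Every $S\subseteq R$ satisfies all safe clauses. Let $\beta_j$ be the weight of the safe clauses of color $j$.

The instance $\cJ_R$ has the unsafe clauses as its elements, with their colors and weights. It has one set for each $x\in R$, consisting of the unsafe clauses that contain the positive literal $x$. Its matroid is the restriction of $\cM$ to $R$, and its demands are $t_j'=\max\{0,(1-\eps)t_j-\beta_j\}$. The instance $\cJ^1_R$ is obtained by keeping each element only in the first set that contains it. For the first part of the theorem we list $\cJ_R$ for all $R\in\cR$, using Lemma~\ref{lem:sep} with $\eta=\eps$. For the second we list $\cJ^1_R$, using $\eta=\eps/d$.

Item~3 holds by construction. If $S$ is an $\eps$-solution of a listed instance, then
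\[
\sat_j(S)\ge\beta_j+(1-\eps)t_j'\ge(1-\eps)^2t_j\ge(1-2\eps)t_j,
\]
which proves item~2.

For item~1, let $O$ be a solution of the input. To each clause $C$ satisfied by $O$ we attach a set $D_C\subseteq V\setminus O$. If $C$ contains a literal $\neg x$ with $x\notin O$, choose one such $x$ and put $D_C=\{x\}$. Otherwise $C$ has a positive variable in $O$. In that case put $D_C=\emptyset$ for the first part, and let $D_C$ be the set of positive variables of $C$ outside $O$ for the second. If $O\subseteq R$ and $R\cap D_C=\emptyset$, then $C$ is safe or is covered by $O$ in the instance built from $R$.

Let $\ell_j(x)$ be the total weight of the clauses $C$ of color $j$ that are satisfied by $O$ and have $x\in D_C$. We have $|D_C|\le1$ in the first part and $|D_C|\le d$ in the second. In both, $\eta\,\ell_j(V\setminus O)\le\eps\,\sat_j(O)$. For the set $R$ given by Lemma~\ref{lem:sep}, the weight of color $j$ covered by $O$ is therefore at least
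\[
\sat_j(O)-\ell_j(R\setminus O)-\beta_j\ge(1-\eps)t_j-\beta_j.
\]
Thus $O$ solves that instance.
\end{proof}

\section{An \textsf{FPT-AS} for Represented Matroids}

\subsection{The Anchors}

For integers $b\ge0$ let $\delta_b=\eps^2/(32\cdot16^b)$. The grids $\delta_b\ZZ$ are nested and become finer as $b$ grows. An \emph{anchor} is a point $z\in[-1,2]^r$ for which there are integers $b_1,\dots,b_r\ge0$ with
\[
\sum_jb_j\le5r\qquad\text{and}\qquad z_j\in\delta_{b_j}\ZZ\quad\text{for all }j.
\]
Let $\cZ$ be the set of anchors. There are $\binom{6r}{r}\le2^{6r}$ choices of the $b_j$, and $[-1,2]$ contains at most $4/\delta_b$ points of $\delta_b\ZZ$. Hence
\[
|\cZ|\le2^{6r}(128/\eps^2)^r16^{5r}=(1/\eps)^{\Oh(r)},
\]
and $\cZ$ can be listed in time $(1/\eps)^{\Oh(r)}N^{\Oh(1)}$.

The next two functions are used only in the analysis. For $x,s,z\in\RR$ put
\[
g_{x,s}(z)=f(x-z)+f(z-s)+f(s-z),\qquad
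\psi(z)=\sum_{b\ge0}2^{-b}\dist(z,\delta_b\ZZ).
\]
The penalty $\psi$ is a Takagi-type function. It is nonnegative and $2$-Lipschitz, and $\psi(0)=0$. If $g_{x,s}$ is finite somewhere, then it is finite exactly on a bounded open interval and tends to infinity at both ends. In that case $g_{x,s}+\psi$ attains its minimum.

\begin{lemma}\label{lem:snap}
If $z$ minimizes $g_{x,s}+\psi$ and $g_{x,s}(z)\le2^b$ for an integer $b\ge0$, then $z\in\delta_b\ZZ$.
\end{lemma}
\begin{proof}
Write $g=g_{x,s}$ and suppose that $D=\dist(z,\delta_b\ZZ)>0$. Let $z^-<z<z^+$ be the neighboring points of $\delta_b\ZZ$. Let $X\in\{z^-,z^+\}$ be random with mean $z$. Its variance is $(z-z^-)(z^+-z)\le\delta_bD$.

At $z$, each of the three denominators in $g$ is at least $\eps2^{-b}$. Since $\delta_b\le\eps2^{-b-1}$, each is at least $\eps2^{-b-1}$ throughout $[z^-,z^+]$. So $g''\le48\cdot8^b/\eps^2$ on this interval, and Taylor's theorem gives
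\[
\EE g(X)\le g(z)+\frac{24\cdot8^b}{\eps^2}\,\delta_bD=g(z)+\tfrac34\,2^{-b}D.
\]
For $c<b$, the interval $[z^-,z^+]$ lies between consecutive points of $\delta_c\ZZ$, so $\dist(\cdot,\delta_c\ZZ)$ is concave on it. For $c\ge b$ we have $\dist(X,\delta_c\ZZ)=0$. Therefore $\EE\psi(X)\le\psi(z)-2^{-b}D$. Adding the two bounds shows that $z^-$ or $z^+$ is better than $z$, a contradiction.
\end{proof}

For $x,s,z\in\RR^r$ define the potential
\[
P(x,s,z)=\sum_{j=1}^r\bigl(g_{x_j,s_j}(z_j)+\psi(z_j)\bigr).
\]
It depends on $x$ only through the summand $F(x-z)$.

\begin{lemma}\label{lem:anchor}
Let $s\in[0,1]^r$, and suppose that $P(x,s,z')\le5r$ for some $z'\in\RR^r$. Then there is an anchor $z$ with $P(x,s,z)\le P(x,s,z')$.
\end{lemma}
\begin{proof}
Let $z$ minimize $P(x,s,\cdot)$, which can be done separately in each coordinate. Put $g_j=g_{x_j,s_j}(z_j)$. Since $g_j$ is finite, $|z_j-s_j|<\eps$, and so $z_j\in[-1,2]$. Also $g_j\ge2$, because $f(v)+f(-v)\ge2$ for all $v$. Hence $b_j=\lceil\log_2g_j\rceil\le g_j$, and $\sum_jb_j\le5r$. By Lemma~\ref{lem:snap}, $z_j\in\delta_{b_j}\ZZ$.
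\end{proof}

\subsection{The Algorithm}

\begin{tcolorbox}[colback=white,colframe=gray!75!black]
\textbf{Algorithm 1.} Put $\cF_0=\{\emptyset\}$. For $i=1,\dots,k$:
\begin{enumerate}
\item Let $\cG_i$ consist of the independent sets $A+e$ with $A\in\cF_{i-1}$ and $e\notin A$.
\item For each $z\in\cZ$, give each $A\in\cG_i$ the cost $F(w(A)-z)$. Compute a min-representative subfamily $\cF_{i,z}$ of the sets of finite cost, using Proposition~\ref{prop:rep}.
\item Put $\cF_i=\bigcup_{z\in\cZ}\cF_{i,z}$.
\end{enumerate}
Return a set $A\in\cF_k$ with $w(A)\ge(1-2\eps)\one$, if there is one.
\end{tcolorbox}

\begin{lemma}\label{lem:dp}
Algorithm~1 runs in time $2^{\Oh(k)}(1/\eps)^{\Oh(r)}N^{\Oh(1)}$ and returns a $2\eps$-solution of every \textsf{Yes}-instance of \mvc{} with a represented matroid.
\end{lemma}
\begin{proof}
We have $|\cF_i|\le2^k|\cZ|$ and $|\cG_i|\le n2^k|\cZ|$, which gives the running time.

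Take $O=\{o_1,\dots,o_k\}$ and $a$ from Observation~\ref{obs:a}. Let $s^i=a(o_1)+\dots+a(o_i)$ and $O_i=\{o_{i+1},\dots,o_k\}$. We show by induction that there are $A_i\in\cF_i$ and $z^i\in\RR^r$ such that $A_i\cup O_i$ is a basis and
\begin{equation}\label{eq:inv}
P(w(A_i),s^i,z^i)\le3r+2\|s^i\|_1.
\end{equation}
For $i=0$, take $A_0=\emptyset$ and $z^0=0$.

Let $i\ge1$. The sets $A_{i-1}$ and $O_{i-1}$ are disjoint, since their union has size $k$. Thus $A'=A_{i-1}+o_i$ lies in $\cG_i$, and $A'\cup O_i$ is a basis. Put $z'=z^{i-1}+a(o_i)$. Then
\[
w(A')-z'\ge w(A_{i-1})-z^{i-1}\qquad\text{and}\qquad z'-s^i=z^{i-1}-s^{i-1}.
\]
As $f$ is nonincreasing and $\psi$ is $2$-Lipschitz,
\[
P(w(A'),s^i,z')\le P(w(A_{i-1}),s^{i-1},z^{i-1})+2\|a(o_i)\|_1\le3r+2\|s^i\|_1\le5r.
\]
By Lemma~\ref{lem:anchor}, we may replace $z'$ by an anchor $z^i$ without increasing the potential. In particular, $A'$ has finite cost for $z^i$. So $\cF_{i,z^i}$ contains a set $A_i$ for which $A_i\cup O_i$ is a basis and $F(w(A_i)-z^i)\le F(w(A')-z^i)$. This proves~\eqref{eq:inv}.

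For $i=k$ we have $s^k=\one$, and the potential is finite. Hence $w_j(A_k)>z^k_j-\eps>1-2\eps$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply the second part of Theorem~\ref{thm:red} with $\eps/2$. Run Algorithm~1 with $\eps/4$ on each listed instance, and return any set found. The running time follows from $\kappa\le2^r$.
\end{proof}

\section{Handling Oracle Matroids}

\subsection{The Algorithm}

Suppose that the elements of a matroid have costs in $\RR\cup\{\infty\}$. The \emph{greedy list} $e_1,e_2,\dots$ is obtained by scanning the elements in order of nondecreasing cost, with a fixed rule for ties, and keeping those that preserve independence. It takes polynomially many oracle calls to compute. The following exchange facts are standard; an unweighted form of the first is used in~\cite{IJL}.

\begin{lemma}\label{lem:exch}
Let $O'$ be a nonempty basis.
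\begin{enumerate}
\item For each $o\in O'$, some $e_\pi$ costs no more than $o$ and makes $O'-o+e_\pi$ a basis.
\item For some $o\in O'$, the element $e_1$ costs no more than $o$ and makes $O'-o+e_1$ a basis.
\end{enumerate}
\end{lemma}
\begin{proof}
The listed elements that cost no more than $o$ span $o$, whereas $O'-o$ does not. So one of them lies outside the span of $O'-o$, which proves item~1. For item~2, note that $e_1$ is a cheapest non-loop, and extend $\{e_1\}$ to a basis using elements of $O'$.
\end{proof}

Let $E=\min\{kr,\lfloor24r/\eps^2\rfloor\}$. A \emph{script} consists of vectors $y^0=0,y^1,\dots,y^k\in[0,1]^r$, whose entries are multiples of $\eps/k$, and indices $\pi_1,\dots,\pi_k\in[k]$, subject to two conditions:
\begin{itemize}
\item $y^i_j\ne y^{i-1}_j$ for at most $E$ pairs $(i,j)$;
\item $\pi_i=1$ whenever $y^i=y^{i-1}$.
\end{itemize}
Since $r\le E\le kr$, there are at most $(ekr/E)^E\le(ek)^E$ choices for the set of changing pairs. Their values and the indices contribute a factor of at most $(k/\eps+1)^Ek^E$. So there are $(k/\eps)^{\Oh(E)}$ scripts.

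\begin{tcolorbox}[colback=white,colframe=gray!75!black]
\textbf{Algorithm 2.} For each script, put $A_0=\emptyset$, and for $i=1,\dots,k$:
\begin{enumerate}
\item Give each $e\notin A_{i-1}$ the cost $F\bigl(w(A_{i-1})+w(e)-(1-\eps)y^i\bigr)$.
\item Compute the greedy list $e_1,e_2,\dots$ of $\cM/A_{i-1}$.
\item Put $A_i=A_{i-1}+e_{\pi_i}$. If $e_{\pi_i}$ does not exist, abandon the script.
\end{enumerate}
Return a set $A_k$ with $w(A_k)\ge(1-3\eps)\one$, if one is found.
\end{tcolorbox}

\subsection{Correctness}

\begin{lemma}\label{lem:greedy}
Algorithm~2 returns a $3\eps$-solution of every \textsf{Yes}-instance of \mvc.
\end{lemma}
\begin{proof}
Take $O$ and $a$ from Observation~\ref{obs:a}, and round all $a_j(o)$ down to multiples of $\eps/k$. Now $(1-\eps)\one\le a(O)\le\one$. Put $\gamma=\eps/8$. We construct a successful script step by step, together with an ordering $o_1,\dots,o_k$ of $O$. Write
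\[
O_i=O\setminus\{o_1,\dots,o_i\},\qquad s^i=a(o_1)+\dots+a(o_i),\qquad \sigma^i_j=\eps+w_j(A_i)-(1-\eps)y^i_j.
\]
We maintain that $O_i$ is a basis of $\cM/A_i$ and that, for all $j$,
\begin{equation}\label{eq:slack}
\sigma^i_j>0\qquad\text{and}\qquad0\le s^i_j-y^i_j\le\gamma\sigma^i_j.
\end{equation}
This holds for $i=0$.

\medskip\noindent\textbf{Step $i$.} For $o\in O_{i-1}$ let
\[
J(o)=\{j:\ s^{i-1}_j+a_j(o)-y^{i-1}_j>\gamma\sigma^{i-1}_j\}.
\]

\emph{Case 1: some $J(o)$ is nonempty.} Let $o_i$ be such an element. Put $y^i_j=s^i_j$ for $j\in J(o_i)$, and $y^i_j=y^{i-1}_j$ for the other $j$. Then $y^i\ne y^{i-1}$. Choose $\pi_i$ by applying item~1 of Lemma~\ref{lem:exch} to $o_i$ and the basis $O_{i-1}$ of $\cM/A_{i-1}$.

\emph{Case 2: every $J(o)$ is empty.} Put $y^i=y^{i-1}$ and $\pi_i=1$. Let $o_i$ be the element given by item~2 of Lemma~\ref{lem:exch}.

In both cases $O_i$ is a basis of $\cM/A_i$, and the chosen element costs no more than $o_i$. Call $(i,j)$ an \emph{event} if $j\in J(o_i)$. The events are exactly the pairs at which $y$ changes. Define
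\[
\tau^i_j=\sigma^{i-1}_j+a_j(o_i)-(1-\eps)(y^i_j-y^{i-1}_j).
\]
If $(i,j)$ is not an event, then $\tau^i_j=\sigma^{i-1}_j+a_j(o_i)>0$. If it is an event, put $U=s^{i-1}_j-y^{i-1}_j\le\gamma\sigma^{i-1}_j$. Then $y^i_j-y^{i-1}_j=U+a_j(o_i)>\gamma\sigma^{i-1}_j$, and so
\begin{equation}\label{eq:tau}
\tau^i_j=\sigma^{i-1}_j-U+\eps\bigl(U+a_j(o_i)\bigr)\ge(1+\eps\gamma)\sigma^{i-1}_j-U>0.
\end{equation}
Since $w(o_i)\ge a(o_i)$, the cost of $o_i$ is at most $\sum_j\eps/\tau^i_j$, which is finite. Hence every $\sigma^i_j$ is positive, and
\begin{equation}\label{eq:step}
\sum_j1/\sigma^i_j\le\sum_j1/\tau^i_j.
\end{equation}
At an event, $s^i_j=y^i_j$. At a non-event, $\sigma^i_j\ge\sigma^{i-1}_j$ and $s^i_j-y^i_j\le\gamma\sigma^{i-1}_j$. So~\eqref{eq:slack} is maintained.

\begin{claim}
There are at most $24r/\eps^2$ events.
\end{claim}
\begin{proof}
Let $\Delta_{i,j}=1/\sigma^{i-1}_j-1/\tau^i_j$. Summing~\eqref{eq:step} over $i$ gives
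\begin{equation}\label{eq:total}
\sum_{i,j}\Delta_{i,j}\le\sum_j1/\sigma^0_j=r/\eps.
\end{equation}
The \emph{epoch} of an event $(i,j)$ consists of the pairs $(l,j)$, $l\le i$, that come after the previous event of color $j$, if there is one. The epochs are disjoint. A pair in no epoch is a non-event, so it has $\Delta_{l,j}\ge0$.

Fix an event $(i,j)$. Let $\sigma=\sigma^{i-1}_j$, let $U$ be as above, and let $u=U/\sigma\in[0,\gamma]$. The numbers $a_j(o_l)$ for the earlier pairs of the epoch sum to $U$, and each of these pairs has $\sigma^{l-1}_j\le\sigma$. Thus
\[
\Delta_{l,j}=\frac{a_j(o_l)}{\sigma^{l-1}_j\bigl(\sigma^{l-1}_j+a_j(o_l)\bigr)}\ge\frac{a_j(o_l)}{\sigma(\sigma+U)}
\]
for each of them. Together with~\eqref{eq:tau}, this shows that the epoch contributes at least
\[
\frac1\sigma\Bigl(1-\frac1{1+u}\Bigr)+\frac1\sigma\Bigl(1-\frac1{1+\eps\gamma-u}\Bigr)
\]
to~\eqref{eq:total}. For $v\ge-1/2$ we have $1-1/(1+v)\ge v-2v^2$. Apply this to $v=u$ and $v=\eps\gamma-u$, both of which have absolute value at most $\gamma$. The contribution is at least
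\[
\frac{\eps\gamma-4\gamma^2}{\sigma}=\frac{\eps^2}{16\sigma}>0.
\]
By~\eqref{eq:total}, at most $16r/\eps^2$ events have $\sigma\le\eps$. An event with $\sigma>\eps$ raises $y_j$ by more than $\gamma\eps=\eps^2/8$. As $y_j$ is nondecreasing and at most $1$, there are at most $8r/\eps^2$ such events.
\end{proof}

There are also at most $kr$ events, so we have constructed a script. Finally,~\eqref{eq:slack} gives, for every $j$,
\[
w_j(A_k)=\sigma^k_j-\eps+(1-\eps)y^k_j\ge\sigma^k_j-\eps+(1-\eps)(s^k_j-\gamma\sigma^k_j)\ge(1-\eps)^2-\eps\ge1-3\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Apply the second part of Theorem~\ref{thm:red} with $\eps/2$, and run Algorithm~2 with $\eps/6$ on each listed instance. Each script takes polynomial time. The factor $\kappa^{\Oh(1)}\le2^{\Oh(r)}$ is absorbed by the bound on the number of scripts.
\end{proof}

\section{Lower Bounds}

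Both constructions are unweighted and use pairwise disjoint sets, so a set is described by its number of elements of each color. The sets are divided into $k$ parts. Each part has its own \emph{selector} color of demand $1$, and each set of the part has one element of that color. All other demands are integers smaller than $1/\eps$. Consequently, an $\eps$-solution meets all demands in full and takes exactly one set from each part.

\subsection{Cardinality Constraints}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
By ETH and the sparsification lemma~\cite{IPZ}, there is $\alpha>0$ such that \textsc{3-SAT} with $L$ clauses cannot be solved in time $2^{\alpha L}L^{\Oh(1)}$. Put $c=\alpha/48$. Suppose that for some $\eps$ an algorithm runs in time $T(k)(1/\eps)^{cr}N^C$. Fix an integer $k\ge12C/\alpha$, and put $b=\lfloor\log_2(1/\eps)\rfloor\ge1$ and $q=2^b-1$.

Split the clauses into $k$ groups of size at most $\lceil L/k\rceil$. Part $i$ has one set for each assignment to the variables of group $i$ that satisfies that group. If some part is empty, the formula is unsatisfiable. For each variable, list the groups in which it occurs, and say that it \emph{links} every two consecutive groups on the list. There are at most $3L$ links. For each pair of groups $i<i'$, split the variables linking them into blocks of size at most $b$, using as few blocks as possible. This gives at most $3L/b+k^2$ blocks.

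Create two colors of demand $q$ for each block. An assignment to the block encodes an integer $u\in\{0,\dots,q\}$. A set of part $i$ whose assignment encodes $u$ gets $u$ and $q-u$ elements of the two colors, respectively. A set of part $i'$ whose assignment encodes $u'$ gets $q-u'$ and $u'$ elements. Both demands are met exactly when $u=u'$. Thus a satisfiable formula gives a \textsf{Yes}-instance with budget $k$, and any $\eps$-solution yields a satisfying assignment.

We have $r\le6L/b+2k^2+k$, $\log_2(1/\eps)\le2b$, and $N\le2^{3L/k}L^{\Oh(1)}$. Running the algorithm within its time bound and checking its output decides satisfiability in time
\[
2^{(12c+3C/k)L}L^{\Oh(1)}\le2^{\alpha L/2}L^{\Oh(1)},
\]
a contradiction.
\end{proof}

\subsection{Oracle Matroids}

\begin{proof}[Proof of Theorem~\ref{thm:query}]
Put $\rho=r-k$. There are $Q^\rho$ matrices in $\ZZ_{\ge0}^{k\times\rho}$ whose columns all sum to $q$. In a uniformly random one, the columns are independent and each entry has mean $q/k$. By the law of large numbers, for large $r$ at least half of these matrices have all row sums at most $2\rho q/k$. So some vector $(m_1,\dots,m_k)$ of row sums, with every $m_i\le2\rho q/k$, is shared by at least
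\[
\frac{Q^\rho}{2(\rho q+1)^k}=Q^{r-o(r)}
\]
matrices. Note that $\sum_im_i=\rho q$.

Besides the $k$ selectors we use $\rho$ colors of demand $q$. Part $i$ has one set for each $v\in\ZZ_{\ge0}^\rho$ with $\|v\|_1=m_i$, and this set has $v_j$ elements of color $j$. Let $\cS$ be the family of choices of one set per part that meet all demands. Since $\sum_im_i=\rho q$, the vectors of such a choice sum to exactly $q\one$. So $\cS$ corresponds to the matrices above, and $|\cS|\ge Q^{r-o(r)}$. Moreover, any $k-1$ sets of a member of $\cS$ determine the last one.

\emph{The matroids.} For $B\in\cS$, call $I$ independent in $\cM_B$ if $|I|<k$, or if $|I|=k$ and $I\notin\cS\setminus\{B\}$. The only nontrivial case of the exchange axiom has independent $I,J$ with $|I|=k-1$ and $|J|=k$. If $I\subseteq J$, then $J$ itself extends $I$. Otherwise $|J\setminus I|\ge2$, and at most one extension of $I$ lies in $\cS$. Thus $\cM_B$ is a matroid of rank $k$. The resulting instance is a \textsf{Yes}-instance, and $B$ is its only $\eps$-solution.

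\emph{Queries.} Consider an algorithm making at most $K$ queries, and fix its random choices. Run it, for at most $K$ queries, with the oracle that declares all of $\cS$ dependent and otherwise agrees with every $\cM_B$. It queries or outputs at most $K+1$ members of $\cS$. For every other $B$, its run on $\cM_B$ is the same, and it fails. For a uniformly random $B$ it therefore succeeds with probability at most $(K+1)/|\cS|$. Hence $K\ge|\cS|/2-1$.

\emph{Size.} Let $\lambda=\lceil2\rho/k\rceil\le2r/k$, $\mu=\min\{k,q\}$, and $\nu=(k+q)/\mu\ge2$. The number of sets in part $i$ is at most
\[
\binom{\rho+m_i}{m_i}\le\binom{\lambda k+\lambda q}{\lambda q}\le(e\nu)^{\lambda\mu}\le\nu^{3\lambda\mu}\le\binom{k+q}{q}^{3\lambda}\le Q^{6\lambda}.
\]
The last step uses $\binom{k+q}{q}=Q(k+q)/k$ and $(k+q)/k\le q+1\le Q$. So $N\le Q^{12r/k}r^{\Oh(1)}\le Q^{13r/k}$ for large $r$.
\end{proof}

\section{Conclusion}

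For cardinality constraints and represented matroids, fairness costs a separate factor $(1/\eps)^{\Theta(r)}$ on top of the $(d/\eps)^{\Oh(k)}$ known for one color, and neither weights nor negative literals nor determinism adds to the order of the exponent. For oracle matroids and fixed $\eps$, the cost of fairness rises to $k^{\Theta(r)}$.

Two questions remain. First, for oracle matroids and large $k$, our bounds on that cost are $k^{\Omega(r/\eps)}$ and $k^{\Oh(r/\eps^2)}$. Which power of $\eps$ is correct? Second, can $k$ and $r$ be decoupled in the same way on $K_{d,d}$-free formulas, or on formulas of bounded semi-ladder index?

\end{document}
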